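\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\gr}{\mathrm{gr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{The exact stable range for extensions of polynomial functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

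\begin{document}
\maketitle

\begin{abstract}
Sharpening theorems of Pirashvili and Djament, we determine, for every small additive category, the exact range in which extension groups of polynomial functors with values in $\Fp$-vector spaces can be computed among functors of degree at most $n$. The range depends only on the degrees and on the exponent of the $p$-torsion of the morphism groups. With coefficients in $\Zp$ or $\Z/p^s$, we obtain the optimal bound when this torsion is killed by $p$, and the optimal rate of growth whenever it is bounded.
\end{abstract}

\noindent{\em Keywords}: functor categories; polynomial functors; extension groups; augmentation ideals.

\smallskip
\noindent{\em MSC 2020}: 18A25, 18G15 (16S34, 18E05, 55P65).

\section*{Introduction}

Extensions between polynomial functors \cite{EML} can be taken in two categories. One is the category of all functors, where most computations are made \cite{FLS,FFSS}. The other is the subcategory of functors of degree at most $n$, whose structure is simpler. The two answers agree for functors on free groups \cite{DPV}, and for functors from an additive category to vector spaces in characteristic zero \cite{Dj}. On an additive category, in characteristic $p$ or over the integers, they agree in general only up to a certain cohomological degree, which we call the stable range.

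Pirashvili \cite{Pi} bounded this range from below when the morphism groups are torsion-free and one functor is additive. Djament \cite{Dj} allowed bounded torsion and functors of any degree. We know of no later improvement of his bound. More is known in two special situations. Smith computed the self-extensions of the identity functor over a finite field in each polynomial degree (see \cite{FrS}). Djament and Touz\'e \cite{DT} described the comparison map for $n=1$ on $\Fp$-linear categories.

In this article we compute the stable range over $\Fp$ exactly, with no hypothesis on torsion. For large $n$ it is about twice Djament's bound or more, and it jumps at sums of powers of $p$. We then treat the coefficient rings $\Z$ and $\Z/p^s$. Here the torsion of the coefficients shifts the range, so the statement of \cite{Dj} for an arbitrary target category needs a correction.

As in \cite{Pi,Dj}, the problem is reduced to the powers of the augmentation ideal of a group ring. We observe that, after multilinearisation, only the algebra structure of the group rings of cyclic groups matters. Over $\Fp$ these algebras are graded. The filtration therefore splits, and Nakaoka's theorem on symmetric products gives the answer. For other coefficients we compare it with a filtration in which $p$ has weight $p^r-p^{r-1}$, a number familiar from the congruences of Weisman \cite{We}.

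\section{Statement of the results}

Throughout, $\A$ is an essentially small additive category, $p$ is a prime and $1\le d\le n$ are integers. A \emph{Hom group} is a group $\A(A,A')$. For a ring $k$, let $\F=\F(\A;k)$ be the category of functors from $\A$ to $k$-modules, and $\F_n$ the subcategory of functors of degree at most $n$. For $F\in\F_d$ and $G\in\F_n$ consider
\begin{equation}\label{comp}
\Ext^i_{\F_n}(F,G)\longrightarrow \Ext^i_{\F}(F,G).
\end{equation}

\begin{defi}
The \emph{stable range} $\rho(\A,k;n,d)$, or $\rho(k)$, is the supremum of the integers $c$ such that (\ref{comp}) is bijective for all $i\le c$, all $F\in\F_d$ and all $G\in\F_n$.
\end{defi}

We have $\rho\ge1$, since $\F_n$ is thick. The map (\ref{comp}) is injective for $i=\rho+1$, and exchanging $F$ and $G$ gives the same number $\rho$ (Proposition~\ref{red}). Let $r\in\mathbb N\cup\{\infty\}$ be least such that $p^r$ kills the $p$-primary torsion of all Hom groups. The earlier results read as follows. References to \cite{Dj} follow its arXiv version.

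\begin{thm}[Pirashvili \cite{Pi}]
If the Hom groups are torsion-free, then $\rho(\A,\Z;n,1)\ge 2n$.
\end{thm}

\begin{thm}[Djament {\cite[Th\'eor\`eme 1.7]{Dj}}]\label{dj}
If $r<\infty$, then $\rho(\A,\Fp;n,d)\ge\lfloor (n-d+1)/p^r\rfloor$.
\end{thm}

To state our results, introduce the following sets of pairs (weight, degree):
\[
\Omega_0=\{(p^h,2p^h-2)\}_{h\ge0},\qquad
\Omega_r=\{(1,0)\}\cup\{(p^{h+r},2p^h-1)\}_{h\ge0}\quad(1\le r<\infty).
\]
Put $\delta_\infty=1$. For $r<\infty$ and $N\in\Z$, put
\[
\delta_r(N,d)=\min\{\,j_1+\dots+j_d \;:\; (w_l,j_l)\in\Omega_r,\ w_1+\dots+w_d>N\,\}.
\]

\begin{thm}\label{main}
Suppose that some Hom group is not $p$-divisible, that is, $p$ is not invertible in $\A$. Then
\[
\rho(\A,\Fp;n,d)=\delta_r(n,d).
\]
If $r=0$, the same equality holds with coefficients $\Z/p^s$ or $\Zp$.
\end{thm}

For example, if $1\le r<\infty$, then $\delta_r(n,1)=2p^h-1$, where $h\ge0$ is least with $p^{h+r}>n$. (For $\Fp$-vector spaces this value should be compared with Smith's computation.) Clearly $\delta_0(n,d)\ge2(n+1-d)$. For $r\ge1$ and $q=p^r$, every $(w,j)\in\Omega_r$ satisfies $w\le1+j(q-1)$ and $w\le q(j+1)/2$. Hence
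\begin{equation}\label{lin}
\delta_r(n,d)\ \ge\ \max\Big\{\frac{n+1-d}{q-1},\ \frac{2(n+1)}{q}-d\Big\}.
\end{equation}
The second bound is attained, without using $(1,0)$, when $(n+1)/q$ is a sum of $d$ powers of $p$. For $d=1$ and large $n$, the ratio of the true range to the bound of Theorem~\ref{dj} oscillates between about $2$ and $2p$.

We turn to other coefficients. Suppose $1\le r<\infty$, and put
\[
q=p^r,\qquad a=p^{r-1},\qquad \lambda=q-a .
\]
Define $n'$ and $\gamma$ by
\[
\begin{array}{lll}
k=\Z/p^s: & n'=n-(s-1)\lambda, & \gamma=\max\{1,\delta_r(n',d)\};\\[2pt]
k=\Zp: & n'=n, & \gamma=\delta_r(n+\lambda,d)-1 .
\end{array}
\]
Put $\eta=\infty$ if $r=1$, and $\eta=\lfloor (n'-2)/(a-1)\rfloor-d-1$ if $r\ge2$.

\begin{thm}\label{second}
Let $k=\Z/p^s$ or $\Zp$.
\begin{enumerate}
\item We have $\rho(\A,k;n,d)\ge\min\{\gamma,\eta\}$.
\item Suppose $\gamma<\eta$. Suppose also that $\Z$ is a direct summand of a Hom group, or that the minimum $\delta_r$ occurring in $\gamma$ is zero or is attained without the pair $(1,0)$. Then $\rho(\A,k;n,d)=\gamma$.
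\end{enumerate}
\end{thm}

Thus for $r=1$ the bound $\gamma$ is optimal for all $n$ and $d$. It is the exact range of every such category when $d=1$.

\begin{ex}
Let $\A$ be the category of finite-dimensional $\Fp$-vector spaces. Theorem~\ref{second} gives $\rho(\A,\Z/p^s;n,1)=1$ for all $n\le s(p-1)$. On the other hand, \cite[Th\'eor\`eme 1.12]{Dj} asserts that the range is at least $\lfloor n/p\rfloor$ for every Grothendieck target. That statement therefore fails when $2p\le n\le s(p-1)$. The difficulty lies in the change of coefficients in \cite[\S2.2]{Dj}: projective objects of $\F_n(\A;\Z)$ can have torsion in their values. Theorem~\ref{dj} is not affected.
\end{ex}

The stable range makes sense for any Grothendieck target category $\E$, and lower bounds for it reduce to the cases above.

\begin{pr}\label{target}
We have $\rho(\Z)=\min_p\rho(\Zp)$. For any ring $k$, $\rho(k)$ is at least the minimum of the $\rho(C)$, where $C$ runs through those rings $\Z$ and $\Z/p^s$ whose additive group embeds in $k$. If $U$ is a generator of $\E$, then $\rho(\E)\ge\rho(\mathrm{End}\,U)$.
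\end{pr}

\begin{cor}\label{cor}
Fix $\A$ and $d$.
\begin{enumerate}
\item In Theorem~\ref{second}, $\rho(k)\ge 2n/q-O(1)$, and $\rho(k)=\gamma=2n/q+O(1)$ for infinitely many $n$. If $p$ is odd and $d\ge2$, then $\gamma<\eta$ for all large $n$.
\item Suppose the torsion subgroups of the Hom groups have least common exponent $N$, with $1<N<\infty$. Let $q$ be the largest prime power dividing $N$. Then $\liminf_n\rho(\A,\Z;n,d)/n=2/q$.
\item Suppose the Hom groups are torsion-free and no prime is invertible in $\A$. Then $\rho(\A,\Z;n,1)=2n^+-2$, where $n^+$ is the least prime power greater than $n$.
\end{enumerate}
\end{cor}

\begin{rem}
Over $\Fp$ the problem is completely solved. For other coefficients we do not determine the exact range when $r\ge2$ and $\gamma\ge\eta$, nor for the individual categories excluded in Theorem~\ref{second}(2). The first case may require the finer structure of the augmentation quotients of abelian $p$-groups, studied in \cite{CT}.
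\end{rem}

\section{Tools and first reductions}

\subsection{Injectives and the augmentation ideal}

For now the target is any Grothendieck category. Let $p_nM$ be the largest subfunctor of $M$ of degree at most $n$, and put $\psi M=M/p_nM$. We use the chain complex $D_*$ and the cochain complex $D^*$ of Johnson and McCarthy \cite{JM} attached to the integer $d$. They have the following properties; see \cite[\S2.7]{Dj}.
\begin{itemize}
\item[(D1)] $D_0=D^0=\mathrm{id}$. The functors $D_i$ and $D^i$ are exact. They commute with products, with $p_n$, with additive precomposition and with exact postcomposition, and duality exchanges them. Each $D^i$ preserves injectives.
\item[(D2)] For $i>0$, $D^i$ vanishes on $\F_d$, and $D_iM$ is the diagonal of a functor of $d+1$ variables which vanishes when one variable is zero. The homology of $D_*M$ and of $D^*M$ lies in $\F_d$.
\item[(D3)] $H^j(D^*M)=0$ for all $j<c$ if and only if $\Ext^j_\F(F,M)=0$ for all $j<c$ and all $F\in\F_d$.
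\end{itemize}

\begin{pr}\label{red}
Let $c$ be the least $j$ such that $H^j(D^*\psi E)\ne0$ for some injective $E$ of $\F$. Then (\ref{comp}) is bijective for $i\le c$ and injective for $i=c+1$. If $c<\infty$, it fails to be surjective for $i=c+1$ and some $F,G$. The same holds with $F$ and $G$ exchanged. In particular $\rho=c$.
\end{pr}

\begin{proof}
The functors $p_nE$ are injective cogenerators of $\F_n$. For $F\in\F_d$ and $i\ge1$ we have $\Ext^i_\F(F,p_nE)\cong\Ext_\F^{i-1}(F,\psi E)$. By (D3), these groups all vanish for $1\le i\le c$, and do not all vanish for $i=c+1$. Dimension shifting gives the assertions on (\ref{comp}).

For the other order, let $F\to E^\bullet$ be an injective resolution of $F\in\F_d$. Then $H^j(\psi E^\bullet)=R^{j+1}p_nF$ for $j\ge0$. The total complex of $D^*E^\bullet$ is another injective resolution of $F$, and $\psi$ commutes with $D^*$. Hence $R^jp_nF=0$ for $0<j\le c$.

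Let $c<\infty$, and suppose that $R^{c+1}p_n$ also vanished on $\F_d$. For $E$ injective, $D^*E$ is a complex of injectives with cohomology in $\F_d$. Its hypercohomology spectral sequence would give $H^c(\psi D^*E)=0$, contrary to the definition of $c$. So $M=R^{c+1}p_nF\ne0$ for some $F\in\F_d$.

The Grothendieck spectral sequence of $p_n$ now gives bijectivity up to degree $c$, and an exact sequence
\[
0\to\Ext^{c+1}_{\F_n}(G,F)\to\Ext^{c+1}_{\F}(G,F)\to\Hom(G,M)\to\Ext^{c+2}_{\F_n}(G,F).
\]
The image of $\mathrm{id}_M$ in $\Ext^{c+2}_{\F_n}(M,F)$ is killed by some epimorphism $G\to M$ of $\F_n$. For this $G$, surjectivity fails.
\end{proof}

For an abelian group $V$, let $I_k^m(V)$ be the $m$-th power of the augmentation ideal of $k[V]$. The injectives of $\F(\A;k)$ are the summands of products of Pontryagin duals of functors $k[\A(-,A)]$. Applying $\psi$ to such a product gives the product of the duals of the $I_k^{n+1}(\A(-,A))$. Therefore
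\begin{equation}\label{rho}
\rho(k)=\min\{\,j : H_j(D_*I_k^{n+1})(V)\neq0\text{ for some Hom group }V\,\}.
\end{equation}

\subsection{Changing the target}

\begin{proof}[Proof of Proposition~\ref{target}]
The group $I^m_k(V)$ is the image of $k\otimes I^m_\Z(V)$ in $k\otimes\Z[V]$. As a functor of the additive group of $k$, it commutes with direct sums, filtered colimits and localisation. The first two assertions follow from (\ref{rho}).

By the Gabriel--Popescu theorem, $\Hom(U,-)$ is fully faithful and has an exact left adjoint $L$. If $E$ is an injective functor, so is $E'=\Hom(U,E(-))$. Since $D^*\psi E\cong L D^*\psi E'$, Proposition~\ref{red} gives the last assertion.
\end{proof}

\subsection{Multilinear stabilisation}

Let $\Phi$ be a functor from finite pointed sets to abelian groups. Its stable homotopy groups are $\mathrm{colim}_N\,\pi_{j+N}\Phi(S^N)$. By \cite{Ro,Pi2} they are the homology of a natural chain complex $\Xi\Phi$. The term of degree $j$ of this complex is a finite sum, indexed independently of $\Phi$, of values of $\Phi$ on sets with at most $j+1$ non-base points.

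For a functor $\Phi$ of $e$ pointed sets $S_1,\dots,S_e$, let $\partial\Phi$ be the total complex obtained by applying $\Xi$ in each variable. Write $H_j(\Phi)=H_j(\partial\Phi)$. We denote by $\Sigma$ the set of all non-base points of the $S_l$, and by $\kappa$ its cardinality. A functor is \emph{multireduced} if it vanishes whenever one variable is trivial.
\begin{itemize}
\item[(S1)] $\partial$ is exact, and commutes with colimits and external tensor products.
\item[(S2)] $H_*(\Phi)=0$ if, in one variable, $\Phi$ is constant or is the diagonal of a multireduced bifunctor. (In the second case $\pi_i\Phi(S^N)=0$ for $i<2N$, by Eilenberg--Zilber.) So $\Phi$ has the same homology as its multireduced summand.
\item[(S3)] $H_j(\Phi)=0$ if $\Phi$ vanishes whenever $\kappa\le j+e$.
\end{itemize}

Let $V[S]$ be the sum of copies of $V$ indexed by the non-base points of $S$. For a functor $M$ of abelian groups, write $H_j(M;V_1,\dots,V_e)$ for the homology of $M(\bigoplus_l V_l[S_l])$. By (S2) it is additive in each $V_l$.

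\begin{lm}\label{multi}
$\rho(k)$ is the least $j$ such that $H_j(I_k^{n+1};V_1,\dots,V_e)\ne0$ for some $1\le e\le d$ and some Hom groups $V_l$.
\end{lm}

\begin{proof}
Work on the additive category of summands of Hom groups, with $M=I_k^{n+1}$. For $i>0$, decompose $D_iM(\bigoplus V_l[S_l])$ into cross-effects in each of the $d+1$ variables of (D2). The summands are indexed by $(d+1)$-tuples of nonempty subsets of $\{1,\dots,e\}$. Since $e\le d$, two of these subsets meet, and the summand is acyclic by (S2). Hence $\partial M\to\partial D_*M$ is a quasi-isomorphism.

It follows from (\ref{rho}) that the groups in the statement vanish for $j<\rho$. If $\rho<\infty$, then in degree $\rho$ they equal $H_0(H;V_1,\dots,V_e)$, where $H=H_\rho(D_*M)$. The functor $H$ is nonzero and reduced, of some degree $e$ with $1\le e\le d$. For this $e$, the last group is the top cross-effect of $H$, which is not identically zero.
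\end{proof}

\subsection{Cyclic groups}\label{cyc}

From now on $k$ is $\Z/p^s$ or $\Zp$. The groups of Lemma~\ref{multi} are additive in each $V_l$ and commute with filtered colimits. In particular they vanish if some $V_l$ is finite of order prime to $p$. This has two consequences.
\begin{itemize}
\item If $V_l$ has no $p$-torsion, the group is obtained from the one for $V_l=\Z$ by tensoring with $V_l$.
\item To prove lower bounds for $\rho$, it suffices to treat $V_l=\Z$ and $V_l=\Z/q_l$, with $q_l>1$ dividing $p^r$. We call these groups \emph{blocks}.
\end{itemize}
If $1\le r<\infty$, then $\Z/p^r$ is a direct summand of some Hom group, because a bounded pure subgroup is a summand.

Let $g_\sigma$, $\sigma\in\Sigma$, be the standard generators of $\bigoplus V_l[S_l]$. Let $q_\sigma$ be the order of $g_\sigma$, and put $x_\sigma=g_\sigma-1$. A pointed map sends each $x_\sigma$ to another variable or to $0$.

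For a block $\Z$ we replace $k[\Z]$ by $k[\mathbb N]=k[x]$. This leaves the quotients by $I^m$ unchanged. Moreover $\mathbb N[S^N]\to\Z[S^N]$ is a weak equivalence for $N\ge1$, by the Dold--Thom theorem. So $H_*(I^m)$ is unchanged. Such a block now contributes the graded functor $\bigoplus_w\Sym^w$ of polynomials in the $x_\sigma$. We call $w$ the \emph{weight}.

The groups $H_*(\Sym^w\otimes\Fp)$ are the mod $p$ homology of the $w$-th layer of the symmetric product filtration of the sphere spectrum. We use the following consequence of Nakaoka's computation \cite{Na}; see also \cite[\S4]{MP}.
\begin{itemize}
\item[(N)] These groups vanish unless $w$ is a power of $p$. In that case the first nonzero one is in degree $2w-2$.
\end{itemize}

Over $\Fp$, a block $\Z/q$, for any power $q>1$ of $p$, contributes the \emph{graded} functor $T_q=\Fp[x_\sigma]/(x_\sigma^q)$.

\begin{lm}\label{trunc}
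$H_*(T_q^w)=0$ unless $w$ is a power of $p$. In that case the first nonzero group is in degree $2w-2$ if $w<q$, and in degree $2w/q-1$ if $w\ge q$.
\end{lm}

\begin{proof}
Let $\mathfrak b=(x_\sigma^q)\subset\Fp[x_\sigma]$. Then $\mathfrak b^i/\mathfrak b^{i+1}\cong\Sym^i\otimes T_q$ naturally. For $i\ge1$, the part $\Sym^i\otimes T_q^{>0}$ is acyclic by (S2). So the augmentation ideal of $\Fp[x_\sigma^q]$ has the same homology as $\mathfrak b$, in each weight. We obtain an exact sequence, with mod $p$ coefficients,
\[
H_j(\Sym^w)\to H_j(T_q^w)\to H_{j-1}(\Sym^{w/q})\to H_{j-1}(\Sym^w),
\]
where $\Sym^{w/q}=0$ if $q\nmid w$. Now apply (N), noting that $2w-2>2w/q-1$ for $w\ge q$.
\end{proof}

\subsection{A Koszul criterion}

Let $u_\sigma$, $\sigma\in\Sigma$, be indeterminates, and put $\Oo=\Zp[u_\sigma]_{(p)}$ and $u=\sum u_\sigma x_\sigma$. The ring $\Oo$ is a discrete valuation ring, faithfully flat over $\Zp$. Statements involving $u$ are made after extending scalars to $\Oo$.

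\begin{lm}\label{kos}
Let $Z^m$, $m\in\Z$, be functors of $e$ pointed sets whose sum is naturally a graded $\Zp[x_\sigma]$-module. Let $c,c'\ge1$. Suppose that $u:Z^m\to Z^{m+1}$ is bijective whenever $m\ge\kappa c+c'$. Then $H_j(Z^m)=0$ for $m>(j+e)c+c'$.
\end{lm}

\begin{proof}
The multireduced summand is the common kernel of the maps collapsing one $S_l$ to a point. It is therefore a submodule satisfying the same hypothesis, and we may assume that $Z$ is multireduced.

Consider the Koszul complex $K_b=\Lambda^b(\Z^\Sigma)\otimes Z^{m-b}$ of the $x_\sigma$. For $b>0$ its terms are acyclic by (S2). So there is a spectral sequence $H_i(H_bK)\Rightarrow H_{i+b}(Z^m)$. If $m-b>\kappa c+c'$, every cycle of $K_b$ is $u$ times a cycle, and hence is a boundary. By (S3), $H_i(H_bK)\neq0$ thus forces $m-b\le(i+e)c+c'$. This implies $m\le(i+b+e)c+c'$.
\end{proof}

\subsection{A filtration in which $p$ has weight $\lambda$}\label{W}

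Let $1\le r<\infty$ and fix blocks $V_1,\dots,V_e$. Let $B$ be the quotient of $\Zp[x_\sigma]$ by the relations $(1+x_\sigma)^{q_\sigma}=1$, for $q_\sigma$ finite. Let $I$ be its augmentation ideal, with $I^m=B$ for $m\le0$, and put
\[
W^m=\sum_{j\ge0}p^jI^{m-j\lambda}.
\]
We write $I^m_s$ and $W^m_s$ for the images of $I^m$ and $W^m$ in $B/p^s$.

Give $x_\sigma$ weight $1$ and $p$ weight $\lambda$. All terms of $(1+x)^{q_\sigma}-1$ have weight at least $q_\sigma$. The initial form is $x^{q_\sigma}$ if $q_\sigma<q$, and $x^q+px^a$ if $q_\sigma=q$. (Use $v_p\binom qi=r-v_p(i)$ and $2\lambda\ge q$.) By Euclidean division, $W^m$ is therefore spanned by the $p^jx^\alpha$ with $\alpha_\sigma<q_\sigma$ and $|\alpha|+j\lambda\ge m$. These monomials $x^\alpha$ form a basis of $B$. Hence
\[
\gr_WB=\Fp[\pi,x_\sigma]\big/\big(x_\sigma^q+\pi x_\sigma^a\ \ (q_\sigma=q),\quad x_\sigma^{q_\sigma}\ \ (q_\sigma<q)\big),
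\]
where $\pi$ is the class of $p$. There are also exact sequences
\begin{equation}\label{seqW}
0\to W^{m-\lambda}\xrightarrow{\ p\ }W^m\to I_1^m\to0 .
\end{equation}
Thus $W_s^m$ has a filtration with quotients $I_1^{m-j\lambda}$, for $0\le j<s$.

Let $B'$ be the quotient of $B$ obtained by replacing each order $q_\sigma=q$ by $a$. Let $J$ be the kernel of $B\to B'$, and put
\[
J_I^m=J\cap I^m,\qquad J_W^m=J\cap W^m,\qquad Y^m=J_W^m/J_I^m .
\]
The ring $B'$ has the same kind of basis, for the same $\lambda$. So $\K=\gr_WJ$ is the ideal of $\gr_WB$ generated by the $x_\sigma^a$ with $q_\sigma=q$. Since $\pi x_\sigma^a=-x_\sigma^q$, these elements already generate $\K$ over $\Fp[x_\sigma]$. Finally, with $Q^m=\ker\big(I_1^m\to I_1^m(B')\big)$, the sequence (\ref{seqW}) gives
\begin{equation}\label{seqJ}
0\to J_W^{m-\lambda}\xrightarrow{\ p\ }J_W^m\to Q^m\to0 .
\end{equation}

\section{Proofs}

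\subsection{Coefficients in $\Fp$}

\begin{proof}[Proof of Theorem~\ref{main}]
Over $\Fp$, the functor $I^m$ attached to a family of blocks is the direct sum of the parts of weight at least $m$ of a tensor product of graded functors. By the K\"unneth formula,
\begin{equation}\label{kun}
H_*(I^m_{\Fp};V_1,\dots,V_e)=\bigoplus_{w_1+\dots+w_e\ge m}\ \bigotimes_{l}H_*(X_l^{w_l}),
\end{equation}
where $X_l$ is $\Sym\otimes\Fp$ or $T_{q_l}$.

Let $r<\infty$. Say that $(w,j)$ dominates $(w',j')$ if $w\ge w'$ and $j\le j'$. By (N) and Lemma~\ref{trunc}, the bidegree of any nonzero class of a block is dominated by an element of $\Omega_r$. Indeed, for $r\ge1$, the pair $(p^{h+r},2p^h-1)$ dominates both $(q_lp^h,2p^h-1)$ and $(p^{h+1},2p^{h+1}-2)$. Adding pairs $(1,0)$ when $e<d$, we obtain
\begin{equation}\label{low}
H_j(I^{N+1}_{\Fp};V_1,\dots,V_e)=0\qquad\text{for } j<\delta_r(N,d),\ e\le d,\ N\in\Z .
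\end{equation}
So $\rho\ge\delta_r(n,d)$ by Lemma~\ref{multi}.

If $1\le r<\infty$, every element of $\Omega_r$ is the bidegree of a nonzero class of $\Z/p^r$. This group is a summand of a Hom group, so (\ref{kun}) with $e=d$ gives equality.

If $r=0$, every element of $\Omega_0$ occurs for the block $\Z$. Choose a Hom group $V$ with $V/p\neq0$. The homology for $(V,\dots,V)$ is that for $(\Z,\dots,\Z)$ tensored with $V^{\otimes d}$, so we again get equality. For $k=\Z/p^s$ or $\Zp$ and blocks $\Z$, the complex $\partial I_k^m$ is a sum of complexes of finitely generated free $k$-modules. By Nakayama's lemma its first homology group is in the same degree as modulo $p$, and is not $p$-divisible. The same conclusion follows.

If $r=\infty$, some Hom group has a summand $V=\Z/q'$, with $q'>n$ a power of $p$, or a summand $V=\Z/p^\infty$. In the first case $H_1(I^{n+1}_{\Fp};V)\neq0$ by Lemma~\ref{trunc}. In the second case $I^{n+1}_{\Fp}=I_{\Fp}$, and this group is the first stable mod $p$ homology group of the spaces $K(V,N)$. It equals $\mathrm{Tor}(V,\Fp)\ne0$. Hence $\rho=1$.
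\end{proof}

\subsection{Comparing the two filtrations}

We keep the notation of \S\ref{W}. When all blocks are finite, $I/I^m$ is finite. So, for fixed pointed sets,
\begin{equation}\label{deep}
J_W^i\subset J_I^m\quad\text{for } i\gg m .
\end{equation}
The next lemma shows that $u$ generates a reduction of $I$ in the sense of Northcott and Rees, with explicit bounds.

\begin{lm}\label{gen}
Suppose all blocks are finite.
\begin{enumerate}
\item The map $u:I^m\to I^{m+1}$ is bijective for $m>\kappa(q-1)$.
\item If $r\ge2$, the map $u:Y^m\to Y^{m+1}$ is bijective for $m\ge m_1:=\kappa(a-1)+a+1$.
\end{enumerate}
\end{lm}

\begin{proof}
We may assume $\kappa\ge1$. Elements of $B$ are determined by their values on the characters $\chi$ of the group. For $b\in\{a,q\}$ with $b\ge p$, and $\sigma\ne\sigma'$, put
\[
\Theta_b(\sigma,\sigma')=\prod_{0\le i<b}(g_{\sigma'}-g_\sigma^i)\prod_{0\le i<a}(g_\sigma-g_{\sigma'}^{pi})\ \in I^{a+b}.
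\]
This element vanishes on every $\chi$ with $\chi(g_\sigma)^b=1$. Indeed, either $\chi(g_{\sigma'})$ is a power of $\chi(g_\sigma)$, or $\chi(g_\sigma)$ is a power of $\chi(g_{\sigma'})^p$. Its leading form modulo $p$ is
\[
\theta_b(\sigma,\sigma')=x_\sigma^a\,(x_{\sigma'}^p-x_{\sigma'}x_\sigma^{p-1})^{b/p}.
\]

Fix $\sigma$. The $\kappa-1$ forms $\theta_b(\sigma,\sigma')/x_\sigma^a$ vanish together only on $\Fp$-rational lines, and $u$ vanishes on no such line. With $u$ they therefore form a regular sequence over $\Oo/p$, whose quotient vanishes in degrees above $(\kappa-1)(b-1)$. This proves:
\begin{itemize}
\item[$(*)$] A monomial of degree greater than $(\kappa-1)(b-1)+a$ is divisible by some $x_\sigma^a$. For any such $\sigma$ it lies, modulo $p$, in the ideal generated by $ux_\sigma^a$ and the $\theta_b(\sigma,\sigma')$.
\end{itemize}

\emph{Proof of (1).} We have $\Theta_q=0$. So $(*)$ and Nakayama's lemma give $I^{m+1}=uI^m$. Moreover $u$ is nonzero on every nontrivial character, so it is injective on $I$.

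\emph{Surjectivity in (2).} The elements $\Theta_a$ lie in $J_I^{2a}$. By $(*)$ and the description of $\K$, for $i\ge m_1$ we have
\[
J_W^{i+1}=uJ_W^i+J_I^{i+1}+J_W^{i+2}.
\]
Iterating and using (\ref{deep}) gives $Y^{m+1}=uY^m$.

\emph{Injectivity in (2).} We count lengths over $\Oo$. Put $C=\gr_IB$ and $C'=\ker(C\to\gr_WB)$. We first show that
\begin{equation}\label{Cp}
C'^{\,m+1}=uC'^{\,m}\qquad(m\ge m_1).
\end{equation}

The kernel of $\Oo[x_\sigma]\to\gr_WB$ is generated by $p$, the $x_\tau^{q_\tau}$ with $q_\tau<q$, and the $\theta_q(\sigma,\sigma')$ with $q_\sigma=q_{\sigma'}=q$. To see this, order $\Sigma$. Modulo these elements, every monomial is zero or equals one in which each exponent is less than $q_\sigma$, except possibly the first exponent that is at least $a$. Such monomials map, up to sign, to distinct basis elements $\pi^jx^\alpha$. Since $\Theta_q=0$, the $\theta_q$ lie in $pC$. Thus
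\[
C'=pC+\sum_{q_\tau<q}x_\tau^{q_\tau}C .
\]

The two elements
\[
\sum_{0\le i<p}g_\sigma^{ia}\qquad\text{and}\qquad\prod_{0\le i<q_\tau}\big(g_\tau-g_\sigma^{iq/q_\tau}\big)
\]
vanish on every $\chi$ for which $\chi(g_\sigma)$ has order $q$. So they annihilate $\Theta_a(\sigma,\sigma')$. The first has leading form $p$, and the second has leading form $x_\tau^{q_\tau}$ modulo $p$. Hence every $\theta_a$ kills both $pC/p^2C$ and $C'/pC$. These modules are generated in degrees at most $a$, so $(*)$ and Nakayama's lemma give (\ref{Cp}).

For $m>\kappa(a-1)$, every monomial of degree $m$ is divisible by some $x_\sigma^a$. So the image of $C^m$ in $\gr_W^mB$ is $\K^m$. Computing the length of $J_W^m/J_I^{m+1}$ in two ways, we find
\[
\Delta_m:=\ell(Y^{m+1})-\ell(Y^m)=\ell(\gr_I^mJ)-\ell(\K^m)=\ell(C'^{\,m})-\ell(\gr_I^mB').
\]
For $m\ge m_1$ the last term is constant, by (1) applied to $B'$. By (\ref{Cp}) the sequence $\Delta_m$ is then nonincreasing, and by surjectivity it is nonpositive. Its partial sums are at least $-\ell(Y^{m_1})$. So $\Delta_m=0$ for all $m\ge m_1$, and the surjections $u$ are bijections.
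\end{proof}

\begin{pr}\label{err}
Suppose at least one block is finite.
\begin{enumerate}
\item Let $Z^m$ be one of
\[
I^m(B'),\qquad I_1^m(B'),\qquad Y^m,\qquad W_s^{m+(s-1)\lambda}/I_s^{m+(s-1)\lambda}.
\]
If $r=1$, then $H_*(Z^m)=0$. If $r\ge2$, then $H_j(Z^m)=0$ whenever $m>(j+e+1)(a-1)+2$.
\item For fixed $j$, $H_j(J_W^m)=0$ for all large $m$.
\end{enumerate}
\end{pr}

\begin{proof}
Suppose first that all blocks are finite.

If $r=1$, the multireduced part of $B'$ is zero, so that of $B$ lies in $J$. Since $\K$ is generated by the $x_\sigma$ over $\Fp[x_\sigma]$, we have $J_W^i=J_I^i+J_W^{i+1}$. By (\ref{deep}), $J_W^i=J_I^i$. This proves (1) in that case.

Let $r\ge2$. For $I^m(B')$ and $Y^m$, apply Lemmas~\ref{gen} and~\ref{kos} with $c=a-1$. The other two functors vanish when $m>\kappa(a-1)$, so (S3) applies to them. This vanishing is clear for $I_1^m(B')$. For the last functor, let $i\ge m+(s-1)\lambda$. Then $W_s^i/W_s^{i+1}$ is spanned by elements $\pi^jx^\alpha$ with $j<s$ and $|\alpha|>\kappa(a-1)$. These lie in $\K$, hence in the image of $I^i$. Since $W_s^i=0$ for large $i$, descending induction gives $W_s^i=I_s^i$.

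Lemmas~\ref{gen}(1) and~\ref{kos} also give $H_j(I^m)=0$ for large $m$. Together with (1), this proves (2).

Finally, adding a block $\Z$ replaces each family $Z^m$ by $\bigoplus_wZ^{m-w}\boxtimes\Sym^w$. The term $w=0$ is acyclic. By (N), the term $w\ge1$ raises homological degrees by at least $2w-2$. So (2) and the case $r=1$ of (1) persist. The bound for $r\ge2$ persists, with $e+1$ in place of $e$, because $(2w-1)(a-1)\ge w$.
\end{proof}

\subsection{The lower bound in Theorem~\ref{second}}\label{lower}

Put $m=n+1$ and fix $e\le d$ blocks.

If all blocks are $\Z$, there is no homology below degree $\delta_0(n,d)$, and we claim that $\delta_0(n,d)\ge\gamma$. For $k=\Z/p^s$ this follows by domination. For $k=\Zp$, note that a family in $\Omega_0$ of weight greater than $n$ contains a pair $(p^h,2p^h-2)$ with $h\ge1$. Replacing this pair by $(qp^h,2p^h-1)$ adds $1$ to the degree and at least $\lambda$ to the weight. Dominating the other pairs then gives $\delta_r(n+\lambda,d)\le\delta_0(n,d)+1$.

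Now suppose some block is finite. By the definition of $\eta$, Proposition~\ref{err} applies to $Z^{n'+1}$ in all degrees $j\le\eta$.

\emph{The case $k=\Z/p^s$.} We obtain
\begin{equation}\label{isoS}
H_j(I_s^m)\cong H_j(W_s^m)\qquad(j<\eta).
\end{equation}
By (\ref{low}), the filtration quotients $I_1^{m-i\lambda}$, $0\le i<s$, of $W_s^m$ have no homology below degree $\delta_r(n',d)$. Since $\rho\ge1$ in any case, the bound follows.

\emph{The case $k=\Zp$.} We obtain
\begin{equation}\label{isoZ}
H_j(I^m)\cong H_j(J_I^m)\cong H_j(J_W^m)\qquad(j<\eta).
\end{equation}
Let $\mu\ge m+\lambda$. Since $\lambda\ge a-1$, the homology of $I_1^\mu(B')$ vanishes up to degree $\eta+1$. Hence
\begin{equation}\label{isoQ}
H_j(Q^\mu)\cong H_j(I_1^\mu)\qquad(j\le\eta).
\end{equation}
By (\ref{low}), the right side vanishes for $j\le\gamma$. So (\ref{seqJ}) shows that
\begin{equation}\label{mult}
p:H_j(J_W^{\mu-\lambda})\to H_j(J_W^\mu)
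\end{equation}
is injective for $j<\min\{\gamma,\eta\}$ and surjective for $j\le\min\{\gamma,\eta\}$. Iterate the injections and use Proposition~\ref{err}(2). This gives $H_j(J_W^m)=0$ for $j<\min\{\gamma,\eta\}$. With (\ref{isoZ}), Theorem~\ref{second}(1) is proved. \qed

\subsection{Optimality}

We prove Theorem~\ref{second}(2), keeping $m=n+1$. Let $\epsilon$ be the value of $\delta_r$ occurring in $\gamma$.

\emph{The case $\epsilon=0$.} Here $k=\Z/p^s$ and $n'<d$. The condition $\gamma<\eta$ forces $r=1$. Take $d$ blocks $\Z/p$. For one block, the integral homology in degree $0$ is $\Z/p$. So there is a mod $p$ class $\tau_1$ of degree $1$ whose Bockstein is the generator $\xi$ of degree $0$. It has weight $p$, by Lemma~\ref{trunc} and because $T_p^1$ is additive.

The cycle $\tau=\tau_1\otimes\xi^{\otimes(d-1)}$ has weight $p+d-1>n'$. So $p^{s-1}\tau$ is a cycle of $\partial W_s^m$. If it were a boundary in $\partial(B/p^s)$, then $\tau$ would lift to an integral cycle. This is impossible, as its Bockstein is $\xi^{\otimes d}\ne0$. Thus $H_1(I_s^m)\cong H_1(W_s^m)\ne0$, and $\rho=1$.

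\medskip
\emph{A cocycle.} Now let $\epsilon\ge1$. Choose $d$ pairs of $\Omega_r$ attaining the minimum, avoiding $(1,0)$ if possible. Let $\nu$ be their total weight. Take a block $\Z$ for each pair $(1,0)$ and a block $\Z/q$ for each other pair. By hypothesis all these blocks are summands of Hom groups.

Consider the graded local ring
\[
\Lambda=\Zp[t,\pi]/(t^\lambda\pi-p),\qquad\deg t=-1,\quad\deg\pi=\lambda .
\]
By \S\ref{W}, the Rees module $\R=\bigoplus_iW^it^{-i}$ is graded free over $\Lambda$, with $\pi$ acting as $pt^{-\lambda}$. It is the tensor product of the Rees modules of the blocks. The part of degree $i$ of $\R/\pi^s$ is $W_s^i$, and $\R/(t,\pi)$ is $B/p$ graded by weight.

For a block $\Z/q$, the complex $\partial\R$ is finitely generated in each homological degree. It is therefore homotopy equivalent to a minimal complex of graded free $\Lambda$-modules, whose basis lifts a basis of $H_*(T_q)$. Pick a basis element $y$ of weight $qp^h$ and homological degree $2p^h-1$.

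By Lemma~\ref{trunc}, a basis element in homological degree $2p^h$ has weight $qp^h$ or weight at most $qp^{h-1}$. The coefficient of $y$ in its boundary is thus a nonunit of degree $0$, or has degree at most $-\lambda$. In both cases it is divisible by $t^\lambda$. So the coordinate along $y$ is a cocycle with values in $\Lambda/t^\lambda=\Fp[t,\pi]/(t^\lambda)$. For a block $\Z$, projection to $H_0(\Sym^1)=\Z$ is also such a cocycle.

Taking tensor products, we obtain a $\Lambda$-linear cocycle
\[
\phi:(\partial\R)_\epsilon\to\Fp[t,\pi]/(t^\lambda)
\]
of internal degree $-\nu$. We also obtain a cycle $\tau$ of $\partial(B/p)$, of weight $\nu$, with $\phi(\tau)=1$ modulo $\pi$. For $i\le\nu$, this $\tau$ defines a cycle $t^{\nu-i}\tau$ of $\partial I_1^i$, and its class is nonzero by (\ref{kun}).

\medskip
\emph{The case $k=\Z/p^s$.} Here $\gamma=\epsilon$. Let $j\ge0$ be least with $\nu+j\lambda\ge m$; then $j<s$. No filtration quotient of $W_s^m$ has homology below degree $\epsilon$. So $H_\epsilon(W_s^m)\to H_\epsilon(W_{j+1}^m)$ is surjective.

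If $j=0$, the target contains the nonzero class of $\tau$. If $j>0$, then $0\le\nu+j\lambda-m<\lambda$. In this case $\pi^jt^{\nu+j\lambda-m}\tau$ is a cycle of $\partial W_{j+1}^m$ on which $\phi$ is nonzero modulo $\pi^{j+1}$. In both cases $H_\gamma(W_s^m)\ne0$, and (\ref{isoS}) gives $\rho=\gamma$.

\medskip
\emph{The case $k=\Zp$.} Here $\epsilon=\gamma+1\le\eta$ and $\nu\ge m+\lambda$. By (\ref{isoZ}) it suffices to show that $H_\gamma(J_W^m)\neq0$. Suppose that it vanishes. By the surjectivity of (\ref{mult}), so does $H_\gamma(J_W^{m+i\lambda})$ for every $i\ge0$.

Choose $\mu\equiv m\pmod\lambda$ with $\nu-\lambda<\mu\le\nu$; then $\mu\ge m+\lambda$. By (\ref{isoQ}) and (\ref{seqJ}), the class of $t^{\nu-\mu}\tau$ lifts to a cycle $z$ of $\partial J_W^\mu$. For degree reasons $\phi(z)=t^{\nu-\mu}$. Hence $\phi(\pi^iz)\neq0$ for all $i\ge0$. So $H_\epsilon(J_W^{\mu+i\lambda})\ne0$ for all $i\ge0$, contradicting Proposition~\ref{err}(2). \qed

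\subsection{Growth of the range}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) By (\ref{lin}), $\gamma\ge2n/q-O(1)$. For infinitely many $n$ we have $\gamma=2n/q+O(1)$, with the minimum attained without $(1,0)$. If $r\ge2$, then $\eta=n/(a-1)+O(1)$, and $1/(a-1)>2/q$. Theorem~\ref{second} now gives the first two assertions.

Let $p$ be odd. For large $x$, the interval $[x,\,px/2+1]$ contains one of the numbers $p^h+p^{h-1}$, $2p^h$, $p^{h+1}+1$. Each is a sum of two powers of $p$. For $d\ge2$ this gives $\gamma\le n/a+O(1)$, which is less than $\eta$ for large $n$.

(2) Apply Proposition~\ref{target}, and use (1) at the primes dividing $N$. At every other prime the range is at least $\delta_0(n,d)\ge2(n+1-d)$. Indeed, the lower bound in Theorem~\ref{main} does not use the hypothesis of non-divisibility.

(3) Apply Proposition~\ref{target} and Theorem~\ref{main}. We have $\delta_0(n,1)=2p^h-2$, where $p^h$ is the least power of $p$ greater than $n$.
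\end{proof}

\begin{thebibliography}{99}

\bibitem{CT} S.~Chang and G.~Tang. A basis for augmentation quotients of finite abelian groups. {\em J. Algebra}, 327:466--488, 2011.

\bibitem{Dj} A.~Djament. Groupes d'extensions et foncteurs polynomiaux. arXiv:1407.3941, 2014.

\bibitem{DPV} A.~Djament, T.~Pirashvili and C.~Vespa. Cohomologie des foncteurs polynomiaux sur les groupes libres. {\em Doc. Math.}, 21:205--222, 2016.

\bibitem{DT} A.~Djament and A.~Touz\'e. The homology of additive functors in prime characteristic. arXiv:2407.10522, 2024.

\bibitem{EML} S.~Eilenberg and S.~Mac~Lane. On the groups $H(\Pi,n)$. II. {\em Ann. of Math. (2)}, 60:49--139, 1954.

\bibitem{FFSS} V.~Franjou, E.~M. Friedlander, A.~Scorichenko and A.~Suslin. General linear and functor cohomology over finite fields. {\em Ann. of Math. (2)}, 150:663--728, 1999.

\bibitem{FLS} V.~Franjou, J.~Lannes and L.~Schwartz. Autour de la cohomologie de Mac Lane des corps finis. {\em Invent. Math.}, 115:513--538, 1994.

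\bibitem{FrS} V.~Franjou and J.~H. Smith. A duality for polynomial functors. {\em J. Pure Appl. Algebra}, 104:33--39, 1995.

\bibitem{JM} B.~Johnson and R.~McCarthy. Deriving calculus with cotriples. {\em Trans. Amer. Math. Soc.}, 356:757--803, 2004.

\bibitem{MP} S.~A. Mitchell and S.~B. Priddy. Stable splittings derived from the Steinberg module. {\em Topology}, 22:285--298, 1983.

\bibitem{Na} M.~Nakaoka. Cohomology mod $p$ of symmetric products of spheres. {\em J. Inst. Polytech. Osaka City Univ. Ser. A}, 9:1--18, 1958.

\bibitem{Pi} T.~Pirashvili. Polynomial approximation of Ext and Tor groups in functor categories. {\em Comm. Algebra}, 21:1705--1719, 1993.

\bibitem{Pi2} T.~Pirashvili. Hodge decomposition for higher order Hochschild homology. {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 33:151--179, 2000.

\bibitem{Ro} A.~Robinson. Gamma homology, Lie representations and $E_\infty$ multiplications. {\em Invent. Math.}, 152:331--348, 2003.

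\bibitem{We} C.~S. Weisman. Some congruences for binomial coefficients. {\em Michigan Math. J.}, 24:141--151, 1977.

\end{thebibliography}
\end{document}
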